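\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem*{mainlemma}{The main lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{Ex}{Example}
\newcommand{\BD}{\mathcal{BD}}
\newcommand{\oF}{\overline F}
\newcommand{\oA}{\overline A}

\title{Diagonal complexes, one edge at a time}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Diagonal complex, associahedron, ribbon graph, tautological bundle, Chern class. MSC 52B70, 32G15}

\begin{document}

\begin{abstract}
Non-crossing diagonals of a polygon give rise to the associahedron. Those of an oriented surface $F$ with marked points give rise to the diagonal complex $\BD(F)$. Gordon and Panina proved that, up to homotopy, (1) contracting a boundary edge does not affect this complex, (2) contracting a boundary component gives the tautological circle bundle, and (3) contracting several components gives the Whitney sum of such bundles. We derive all three statements from one elementary lemma: a point of $\BD(F)$ is a point of $\BD(F/e)$ together with a point of the link of the vertex to which the edge $e$ has shrunk. The proof uses neither discrete Morse theory nor Teichm\"uller theory, and it produces explicit homeomorphisms.
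\end{abstract}

\maketitle

\section{Introduction}

We give a short proof of the theorem of J.~Gordon and G.~Panina \cite{GP} that describes the diagonal complex of a bordered surface in terms of tautological circle bundles.

\subsection*{Diagonal complexes, \cite{GP}}
The systems of arcs that cut a marked surface $F$ into disks form a finite complex $\BD(F)$, once they are taken modulo the mapping class group. Shrinking a part of the boundary induces a forgetful map of such complexes. In \cite{GP} these maps are studied through the cell structures of their fibers, separately for an edge, for a boundary component, and for several components. The first and the third arguments use discrete Morse theory. The third also requires a case analysis of subdivided tori, involving permutohedra and exceptional fragments. The sequel \cite{GP2} applies the same method to surfaces with holes.

\subsection*{Metric ribbon graphs, \cite{Har}, \cite{Kon}}
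For a closed surface of genus $g$ with $n$ marked points, the diagonal complex is Harer's spine. It is a deformation retract of the space of metric ribbon graphs $RG^{met}_{g,n}\cong\mathcal M_{g,n}\times\mathbb R^n_{>0}$. Kontsevich realizes the circle bundle of the $i$-th cotangent line, up to an orientation convention, as the bundle whose fiber is the $i$-th boundary cycle of the graph. We use these facts only to interpret the answer.

\subsection*{Arc complexes, \cite{Pen}, \cite{KLP}, \cite{God}}
The idea of recording a piece of boundary by a point that splits a band of weighted arcs is not ours. It underlies the torus action and the cusp operator on Penner's arc complexes \cite[Lemmas 3 and 8]{Pen}; see also \cite{KLP}. Likewise, Godin sketches the associahedron as an iterated interval bundle, adding one leaf of a planar tree at a time \cite[Section 3]{God}. The homotopy types can also be approached through mapping class groups and their central extensions by Dehn twists, as in \cite{God}, but that route rests on Harer's contractibility theorem.

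\subsection*{Main results of the paper}
We prove the following, for arbitrary positive numbers of vertices on the boundary components.
\begin{enumerate}
\item If an edge $e$ has distinct endpoints, then $\BD(F)\cong\BD(F/e)\times[0,1]$ (Section \ref{SecEdge}).
\item The forgetful map that contracts one boundary component is the tautological circle bundle multiplied by a cube (Section \ref{SecBound}).
\item For several components, it is the Whitney sum of the tautological bundles multiplied by a cube (Section \ref{SecBound}).
\end{enumerate}
Shrinking the cubes gives Theorems 3, 4 and 5 of \cite{GP} (numbered as in the arXiv version). Section \ref{SecChern} recovers the application to Chern classes and is not needed for (1)--(3).

The simplification has two sources. First, one explicit coordinate describes the fiber for every edge, whether or not it is a loop. This coordinate replaces the ``grid on the circle'' of \cite{GP}. Second, tautological bundles pull back to tautological bundles. Whitney sums therefore follow by induction, and no torus has to be examined.

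\section{Main construction and examples}

We recall the definitions of \cite{GP}. Let $F$ be a compact connected oriented surface of genus $g$ with boundary components $B_1,\dots,B_b$. It carries labeled \emph{vertices}: $n$ \emph{free} ones in the interior, and $n_i>0$ on each $B_i$. The vertices divide the boundary into \emph{edges}. All surfaces are assumed to admit a triangulation with these vertices, possibly with self-glued triangles. Among bordered surfaces this excludes only the monogon and the bigon without free vertices.

A \emph{diagonal} is a simple arc joining two vertices, possibly equal, whose interior avoids the vertices and the boundary. It must be neither contractible nor homotopic to an edge; homotopies may not cross vertices. An \emph{admissible arrangement} is a set of pairwise non-homotopic diagonals with disjoint interiors that reaches every free vertex and cuts $F$ into disks. We call these disks \emph{tiles}. For a polygon the empty set is admissible.

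A contractible simple loop bounds a monogon, and two homotopic arcs with disjoint interiors bound a bigon, with no vertices inside (see \cite{Ep}). An innermost such region is a tile. So the conditions on homotopy say precisely that \emph{every tile has at least three sides}.

Two arrangements are \emph{weakly equivalent} if they differ by a homotopy and a diffeomorphism that preserves the orientation and the labels. Thus a weak equivalence class is just a labeled pattern for gluing tiles. A \emph{germ} is an end of a diagonal or of an edge. As in \cite{GP}, all surfaces are assumed \emph{stable}: every automorphism of an admissible arrangement fixes all germs. This is automatic for $b\geq1$, since an automorphism fixes an edge, hence the adjacent tile, hence the neighboring tiles, and so on.

\begin{definition}
Consider the simplicial complex whose simplices are the chains $A_0\subset\dots\subset A_r$ of homotopy classes of admissible arrangements. The \emph{diagonal complex} $\BD(F)$ is its quotient by the pure mapping class group.
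\end{definition}

There are finitely many gluing patterns, and the group preserves the order in each chain. So $\BD(F)$ is a finite cell complex, and in particular a compact Hausdorff space. The complex $\mathcal D$ of \cite{GP} has the same underlying space.

\begin{Ex}
For a polygon, $\BD(F)$ is the barycentric subdivision of the associahedron.
\end{Ex}

\begin{Ex}\label{ExAnn}
For the annulus with $n=0$ and $n_1=n_2=1$ there are two gluing patterns, with one and with two diagonals. The first is contained in the second in two ways, so $\BD(F)$ is a circle.
\end{Ex}

\section{Attaching lengths. Links of vertices}

The \emph{dual graph} of an admissible arrangement $A$ has a node for each tile, and each diagonal joins the nodes on its two sides.

\begin{definition}
A \emph{metric arrangement} is an admissible arrangement $A$ with a function $l:A\to(0,1]$ such that the \emph{short} diagonals, those with $l<1$, form a forest in the dual graph. Edges of $F$ are given length $1$.
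\end{definition}

The following is \cite[Theorem 2]{GP}, with a different normalization of the lengths.

\begin{lemma}
The points of $\BD(F)$ are the weak equivalence classes of metric arrangements. The point $\sum t_jA_j$ has lengths $l(d)=\sum_{j:\,d\in A_j}t_j$, and diagonals of length zero are erased.
\end{lemma}

\begin{proof}
Let $A'\subset A$. Remove from $F$ the boundary, the vertices and $A'$. What remains deformation retracts onto the dual graph of $A$ with the diagonals of $A'$ deleted. Hence $A'$ is admissible if and only if $A\setminus A'$ is a forest. So $l$ satisfies the forest condition if and only if all the sets $\{l\geq s\}$, $0<s\leq1$, are admissible. These sets recover the chain $(A_j)$, and the gaps between the values of $l$ recover the positive coordinates $t_j$.
\end{proof}

Going counterclockwise around a vertex $v$, one meets germs alternating with corners of tiles.

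\begin{definition}
The \emph{link} $P_v(x)$ of $v$ in a metric arrangement $x$ is the oriented polygonal line with a \emph{segment} for each germ at $v$ and a \emph{joint} for each corner. A segment has the length of its diagonal or edge. If $v$ is free, the link is a circle. If $v$ lies on the boundary, the first and the last germs belong to edges. We keep only the inner halves of these two segments, so the link is a closed interval of length at least $1$.
\end{definition}

By stability, $P_v(x)$ is canonically determined by the point $x\in\BD(F)$. The links form a bundle $L_v(F)\to\BD(F)$, whose fiber coordinate is arc length divided by total length.
\begin{itemize}
\item For a boundary vertex we measure from the start of the interval. Thus $L_v(F)=\BD(F)\times[0,1]$.
\item For a free vertex we measure from the start of any segment of $P_v(x)$. Its germ persists near $x$, and two choices differ by a continuously varying rotation. This $L_v(F)$ is the \emph{tautological circle bundle} of \cite[Section 3]{GP}.
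\end{itemize}
In both cases the total space is compact and Hausdorff. Over a closed simplex we can use the germs of its largest arrangement throughout, allowing segments of length zero.

\section{Contraction of an edge}\label{SecEdge}

Let $\oF$ be obtained from $F$ by contracting some edges. An arrangement $A$ on $F$ gives an arrangement $\oA$ on $\oF$: discard the diagonals that have become contractible or homotopic to an edge, and identify those that have become homotopic to each other. This rule preserves inclusions, so it defines the simplicial \emph{forgetful map} of \cite{GP},
$$\pi:\BD(F)\to\BD(\oF).$$
A diagonal lies in $\oA_j$ when at least one of its preimages lies in $A_j$. Hence \emph{its length is the maximum of the lengths of its preimages}. Contracting the edges one after another gives the same map.

\begin{mainlemma}
Let $\oF=F/e$, where the edge $e$ shrinks to the vertex $v$. Then:
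\begin{enumerate}
\item There is a homeomorphism $\BD(F)\cong L_v(\oF)$ that turns $\pi$ into the bundle projection.
\item For every free vertex $w$ of $F$, we have $L_w(F)\cong\pi^*L_w(\oF)$.
\end{enumerate}
\end{mainlemma}

\begin{proof}
\textbf{Step 1: the edge becomes a corner or a germ.}
Let $A$ be admissible on $F$, and let $Q$ be the tile adjacent to $e$. The contraction removes one side of $Q$ and changes no other tile. There are two cases.

(a) \emph{$Q$ has at least four sides.} Then all tiles keep at least three sides, so nothing is discarded or identified. The edge $e$ becomes a corner $c$ at $v$.

(b) \emph{$Q$ is a triangle with sides $e,d',d''$.} The sides $d',d''$ are distinct and are not both edges. Otherwise $Q$ would be the only tile, and $\oF$ would be a sphere with two vertices or a bigon, which are excluded. So $Q$ becomes a bigon, and $d',d''$ merge into a single arc $d$. This arc is an edge if one of $d',d''$ is an edge, and a diagonal otherwise. The remaining tiles are those of $\oA$. The edge $e$ marks one end of $d$, that is, a germ $c$ at $v$. We name $d',d''$ so that at this end $d'$ comes first counterclockwise.

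Conversely, take an admissible $\oA$ and a corner or a germ $c$ at $v$. If $c$ is a corner, truncate it by a new side $e$. If $c$ is a germ of $d$, cut along $d$ and insert a triangle with its base $e$ at the end $c$; when $d$ is an edge, simply attach the triangle to $d$. Either operation opens the fan of corners around $v$ at the place $c$ and puts $e$ in the gap. A closed fan yields a boundary circle with one vertex. A linear fan yields the two endpoints of $e$, whose labels are dictated by the orientation. So the resulting surface is $F$, and the operations are inverse to (a) and (b). On weak equivalence classes, $A\mapsto(\oA,c)$ is therefore a bijection.

\smallskip
\textbf{Step 2: a point of the link.}
For a metric arrangement $x=(A,l)$, define $p(x)\in P_v(\pi x)$ as follows. In case (a), it is the joint $c$. In case (b), put $l'=l(d')$ and $l''=l(d'')$. The segment $c$ has length $\max(l',l'')$, and
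\begin{equation}\label{EqP}
p(x)=\text{the midpoint of $c$, shifted forward by }\ \frac{l'-l''}{2}.
\end{equation}

We claim that $x\mapsto(\pi x,p(x))$ is a bijection onto $L_v(\oF)$. By Step 1, joints are accounted for by case (a), where the lengths do not change. In case (b), only $l'$ and $l''$ have to be recovered.

If $d$ is a diagonal of length $\lambda$, the positive pairs $(l',l'')$ with maximum $\lambda$ are parametrized by $l'-l''\in(-\lambda,\lambda)$. So they correspond bijectively to the interior points of $c$. If $d'$ is an edge, then $c$ is the first germ at $v$, $l'=1$, and $l''\in(0,1]$. The shift then runs through $[0,1/2)$, which is the retained half of $c$ without its joint. The case where $d''$ is an edge is symmetric.

It remains to see that the forest conditions for $A$ and $\oA$ agree. In case (a) the dual graphs coincide. In case (b) with $d$ an edge, the node $Q$ is an extra leaf, which lies on no cycle. In case (b) with $d$ a diagonal, the node $Q$ subdivides $d$ into $d'$ and $d''$, and $d$ is short exactly when both of them are. Thus one graph has a cycle of short diagonals if and only if the other does. The claim follows.

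\smallskip
\textbf{Step 3: continuity.}
Fix a closed simplex of $\BD(F)$ with largest arrangement $A$. The rule of Step 2, applied to this fixed $A$, gives a point that depends continuously on the lengths. We check that it is still $p(x)$ when some lengths vanish and those diagonals are erased.

In case (a) the tile $Q$ can only grow, and $e$ becomes the corner containing $c$. In case (b) with $l',l''>0$, the tile $Q$ does not change. If $l'=0$, then $Q$ merges with the tile across $d'$. This puts us in case (a), with the corner that precedes the germ $c$. Formula \eqref{EqP} gives the shift $-l''/2$, that is, the start of the segment $c$, which is the same joint. (If also $l''=0$, the whole segment shrinks to that joint.) The case $l''=0$ is symmetric.

So we have a continuous bijection of compact Hausdorff spaces. This proves (1).

\smallskip
\textbf{Step 4: the other links.}
The vertex $w$ is not an endpoint of $e$. So $P_w(x)=P_w(\pi x)$, unless we are in case (b) and $w$ is the vertex of $Q$ opposite to $e$. In that event, two adjacent segments of lengths $l',l''$ are replaced by one of length $\max(l',l'')$. Map their union linearly onto the new segment, and map the other segments identically.

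This is an orientation preserving homeomorphism $P_w(x)\to P_w(\pi x)$. Over a closed simplex it depends continuously on the lengths. It becomes the identity when $l'$ or $l''$ vanishes, in agreement with case (a). Hence we obtain a continuous bijection $L_w(F)\to\pi^*L_w(\oF)$ over $\BD(F)$, and compactness gives (2).
\end{proof}

\begin{thm}\label{ThmEdge}
If the endpoints of $e$ are distinct, then
$$\BD(F)\cong\BD(F/e)\times[0,1],$$
and $\pi$ is the projection to the first factor. Consequently, the homotopy type of $\BD(F)$ depends only on $(g,b,n)$.
\end{thm}

\begin{proof}
Here $v$ is a boundary vertex, so $L_v(F/e)=\BD(F/e)\times[0,1]$. Repeated contractions reduce every $n_i$ to $1$, except for polygons, which reduce to the triangle.
\end{proof}

\section{Contraction of boundary components}\label{SecBound}

As in \cite{GP}, the \emph{Whitney sum} $\oplus$ of circle bundles means their fiber product over the base.

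\begin{thm}\label{ThmMain}
Let $\oF$ be obtained from $F$ by contracting $B_1,\dots,B_k$ to free vertices $v_1,\dots,v_k$, and put $m=\sum_{i\leq k}(n_i-1)$. There is a homeomorphism
$$\BD(F)\ \cong\ \bigl(L_{v_1}(\oF)\oplus\dots\oplus L_{v_k}(\oF)\bigr)\times[0,1]^m$$
that turns $\pi$ into the projection to $\BD(\oF)$. In particular, $\pi$ is fiber homotopy equivalent to the Whitney sum of the tautological bundles. It is isomorphic to this sum if $n_1=\dots=n_k=1$.
\end{thm}

\begin{proof}
We contract one edge at a time. Each intermediate surface is bordered, hence stable. It is not a monogon or a bigon, since it contracts to the triangulable surface $\oF$. So the main lemma applies at every step.

First contract all but one of the edges of each of $B_1,\dots,B_k$. By Theorem \ref{ThmEdge} this splits off $[0,1]^m$, so we may assume that $n_1=\dots=n_k=1$. The case $k=1$ is now part (1) of the main lemma.

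For $k>1$, let $F_1=F/B_1$, and let $\rho:\BD(F_1)\to\BD(\oF)$ be the forgetful map. Part (1), followed by $k-1$ applications of part (2), gives
$$\BD(F)\cong L_{v_1}(F_1)\cong\rho^*L_{v_1}(\oF)=L_{v_1}(\oF)\times_{\BD(\oF)}\BD(F_1).$$
By induction, $\BD(F_1)\cong L_{v_2}(\oF)\oplus\dots\oplus L_{v_k}(\oF)$. All these homeomorphisms commute with the projections to $\BD(\oF)$.
\end{proof}

\textbf{Remark.} If $k=b$, the surface $\oF$ is closed. The dual graph of a metric arrangement is then a metric ribbon graph, and $P_{v_i}(x)$ is its boundary cycle around $v_i$. So the $L_{v_i}(\oF)$ are Kontsevich's bundles, restricted to the spine of $RG^{met}_{g,n+b}$.

\begin{Ex}
The complex of a monogon with one free vertex is a point. So the annulus with $n=0$ has $\BD(F)\cong S^1\times[0,1]^{n_1+n_2-2}$. This includes Example \ref{ExAnn} and the cylinder of \cite[Example 3]{GP}.
\end{Ex}

\section{The Chern class of a tautological bundle}\label{SecChern}

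For completeness we also derive \cite[Proposition 2]{GP}. The argument is not new: it is the integration of Kontsevich's form \cite{Kon} carried out by Igusa \cite{Ig} and by Mn\"ev and Sharygin \cite{MS}.

Fix a free vertex $v$ and a simplex $\sigma=(A_0\subset\dots\subset A_{2h})$. Let $M_j$ be the number of germs of $A_j$ at $v$. Number the germs of $A_{2h}$ at $v$ counterclockwise, and color the $i$-th one by the least index $c_i$ for which it belongs to $A_{c_i}$. A choice of one germ of each color gives a permutation of the colors. Let $s(\sigma)$ be the sum of the signs of these permutations over all choices.

\begin{prop}
The real class $c_1(L_v)^h$ is represented by the cochain
$$\sigma\mapsto\frac{(-1)^h\,h!\;s(\sigma)}{(2h)!\,M_0M_1\cdots M_{2h}}.$$
\end{prop}

\begin{proof}
Over $\sum t_jA_j$, stretch the $i$-th segment of the link to the length $y_i=\sum_{j\geq c_i}t_j/M_j$. These lengths add up to $1$, are compatible with faces, and vanish exactly when the old ones do. So the bundle does not change.

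Let $\phi_i\in\mathbb R/\mathbb Z$ be the fiber coordinate measured from the start of the $i$-th segment. Then $\alpha=\sum y_i\,d\phi_i$ is a connection form compatible with faces. Since $\phi_i=\phi_1-y_1-\dots-y_{i-1}$, we have $d\alpha=\omega:=\sum_{i<j}dy_i\wedge dy_j$. By simplicial Chern--Weil theory \cite{Dup}, $c_1^h$ is represented by $\sigma\mapsto\int_\sigma(-\omega)^h$.

The skew matrix with ones above the diagonal has Pfaffian $1$, so $\omega^h=h!\sum_{|I|=2h}dy_I$. Regard $y_i$ as the column of its values at the vertices of $\sigma$. Then $\int_\sigma dy_I=\det(\mathbf 1,y_I)/(2h)!$. Substitute $\mathbf 1=\sum y_i$. Each set $J$ of $2h+1$ indices contributes $\det(y_J)$ with coefficient $1-1+\dots+1=1$, whence
$$\int_\sigma\omega^h=\frac{h!}{(2h)!}\sum_{|J|=2h+1}\det(y_J).$$
Multiply the $j$-th row by $M_j$, and pass to differences of consecutive rows. This turns $y_i$ into the $c_i$-th unit vector. So the last sum equals $s(\sigma)/(M_0\cdots M_{2h})$.
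\end{proof}

\end{document}
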